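# The single-uniprior index coding theorem from a single codeword

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ong and Ho determined the optimal length of an index code when each receiver knows exactly one message, its own. We give a short proof of their theorem. The lower bound examines the message vectors that share one codeword, and uses the fact that a function of one bit is a constant, the bit, or its complement. This turns an arbitrary code directly into a linear code that is no longer.

## 1. Introduction

Let $G$ be a directed graph on $V=\{1,\dots,n\}$ with no loops or repeated arcs. A sender holds $x\in\{0,1\}^n$. Receiver $j$ knows $x_j$ and wants $x_i$ for every arc $i\to j$. An *index code* of length $\ell$ is a map $E:\{0,1\}^n\to\{0,1\}^\ell$, not necessarily linear, such that for every arc $i\to j$ the bit $x_i$ is a function of $E(x)$ and $x_j$. Let $\ell^*(G)$ be the least length of an index code.

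Ong and Ho express $\ell^*(G)$ through the following *pruning algorithm*:

> While some vertex has more than one outgoing arc, and one of these arcs lies on no directed cycle of the current graph, keep that arc and delete the other arcs leaving the vertex.

Each step deletes an arc, so the algorithm stops.

**Theorem 1** (Ong and Ho [1, Theorem 3]). *Let $G'$ be the output of any run of the pruning algorithm on $G$. Let $S_1,\dots,S_N$ be the strong components of $G'$ with at least two vertices, and let $a$ be the number of arcs of $G'$ that lie inside none of them. Then*

$$
\ell^*(G)=\sum_{t=1}^{N}\bigl(|S_t|-1\bigr)+a, \tag{1}
$$

*and a linear code attains this length.*

### Previous proofs

The proof in [1] first treats acyclic graphs of maximum out-degree one, using the entropy chain rule. It reduces strongly connected graphs to that case by an ear decomposition, and then combines the two cases.

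The simplest earlier proof I know is due to Ong, Lim and Ho [2]. It was extended to messages of unequal lengths in [3]. Call a strong component a *sink component* if no arc leaves it. Their lower bound has five steps, of which the first four are Lemmas 1–4 of [3].

1. By induction along paths, each receiver can decode the message of every vertex with a path to it.
2. The messages at vertices of out-degree zero can be fixed. The codeword alone then determines the message of every vertex with a path to one of them.
3. An entropy computation turns this into a bound on the length.
4. Deleting arcs cannot increase $\ell^*$.
5. A different pruning procedure deletes the outgoing arcs of one vertex in each nontrivial sink component. One proves that every vertex then reaches a vertex of out-degree zero.

The result is a formula in terms of the sink components of $G$. A footnote in [2] states that it can be shown to be equivalent to (1).

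### What is new

Call a set $C\subseteq V$ *closed* if it is nonempty and no arc of $G$ leaves it. Let $\nu(G)$ be the largest number of pairwise disjoint closed sets. We prove the theorem in the following form.

**Theorem 2.** *$\ell^*(G)=n-\nu(G)$, and a linear code attains this length.*

The contribution is the proof of the lower bound. The earlier proofs analyse the graph to find a subproblem that is hard for every code. We start from the code instead: if it saves $k$ bits, then one of its codewords exhibits at least $k$ disjoint closed sets. This takes one paragraph. It uses none of the five steps above, and no fact about graphs beyond the definition of a closed set.

Cycles and components enter only in Section 3, where we check that the right side of (1) equals $n-\nu(G)$. Sections 2 and 3 together are a complete proof of Theorem 1. Section 4 adapts the argument to arbitrary alphabets, which also gives the single-sender theorem of [3].

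The code used for the upper bound is essentially that of [1]. Bounding the length by counting the message vectors that share a codeword is standard; see Alon et al. [4, Theorem 1.1], who build on the confusion graph of Bar-Yossef et al. [5].

## 2. Proof of Theorem 2

**Disjoint closed sets give a code.** Take $\nu=\nu(G)$ disjoint closed sets. In each such set $C$, choose a vertex $r$ and send $x_i\oplus x_r$ for all $i\in C\setminus\{r\}$. Send $x_i$ itself for every $i$ outside these sets. This is a linear map of length $n-\nu$.

Consider an arc $i\to j$. Either $x_i$ was sent, or $i$ lies in one of the sets $C$. In the second case $j\in C$ too, and

$$
x_i=(x_i\oplus x_r)\oplus(x_j\oplus x_r)\oplus x_j ,
$$

where each bracket was sent or is zero. So receiver $j$ can decode $x_i$.

**A code gives disjoint closed sets.** In any code of length $\ell$, some codeword is shared by at least $2^{n-\ell}$ message vectors. Write these vectors as the rows of a matrix, with columns indexed by $V$. Group the nonconstant columns into classes, putting two columns in the same class when they are equal or complementary.

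If $i\to j$ is an arc, then entry $i$ of a row is a function of entry $j$, because the codeword is fixed. So column $i$ is constant, equal to column $j$, or complementary to column $j$. Hence every class is closed, and there are at most $\nu$ classes. A row is determined by its entries in one column from each class, so there are at most $2^\nu$ rows. Thus $2^{n-\ell}\le 2^{\nu}$, that is, $\ell\ge n-\nu$. ∎

## 3. Evaluating the pruning formula

Theorem 1 follows from Theorem 2 and the next lemma, which involves no coding.

**Lemma 3.** *For every run of the pruning algorithm, the right side of (1) equals $n-\nu(G)$.*

*Proof.* Call an arc of $G'$ *free* if it lies on no cycle of $G'$. These are exactly the $a$ arcs counted in (1). Let $T$ be the set of their tails. Since the algorithm has stopped, a free arc is the only arc of $G'$ leaving its tail. So $|T|=a$, and each vertex of $T$ is a strong component of $G'$ by itself.

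Let $K_1,\dots,K_s$ be the other strong components of $G'$. They partition $V\setminus T$, and they consist of $S_1,\dots,S_N$ and possibly some singletons. The right side of (1) is therefore

$$
\sum_{t=1}^{s}\bigl(|K_t|-1\bigr)+|T|=n-s .
$$

*Each $K_t$ is closed in $G$, so $\nu(G)\ge s$.* A vertex that loses arcs during the run keeps one arc lying on no cycle, and this arc survives as a free arc of $G'$. Such a vertex is in $T$. Hence a vertex of $K_t$ still has all its original outgoing arcs. None of them is free, so all of them end in $K_t$.

*Each closed set of $G$ contains some $K_t$, so $\nu(G)\le s$.* A closed set cannot lie inside $T$, since following free arcs within it would produce a cycle. So it meets some $K_t$. It then contains $K_t$, because $K_t$ is strongly connected. ∎

This completes the proof of Theorem 1.

The sets $K_t$ are closed and strongly connected in $G$, and every closed set contains one of them. They are therefore exactly the sink components of $G$, singletons included. So $\nu(G)$ is the number of sink components, as in [2], and an optimal code can be found in polynomial time.

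## 4. Other alphabets

A footnote in [1] notes that the result also holds for non-binary messages of equal size, and [3] treats bit strings of unequal lengths. The same two steps cover both cases.

Let $x_i\in\{0,\dots,q_i-1\}$, where the $q_i\ge2$ are arbitrary integers, and let $E$ take values in any finite set. Put $q(C)=\min_{i\in C}q_i$. Let $P$ be the maximum of $\prod_t q(C_t)$ over all families of disjoint closed sets $C_t$.

**Theorem 4.** *The least number of codewords in an index code is $q_1\cdots q_n/P$.*

*Proof.* Take a family attaining $P$. In each member $C$, choose $r$ with $q_r=q(C)$, and send $(x_i-x_r)\bmod q_i$ for all $i\in C\setminus\{r\}$. Send the messages outside these sets uncoded. This uses $q_1\cdots q_n/P$ codewords. Each receiver $j\in C$ can compute $x_r\bmod q_j$, which equals $x_r$, and hence every $x_i$ with $i\in C$. Since $C$ is closed, no other receiver wants these messages.

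Conversely, take any code, and write the message vectors sharing a given codeword as the rows of a matrix. Let $\pi_i$ be the partition of the rows according to their entry in column $i$. If $i\to j$ is an arc, then $\pi_j$ refines $\pi_i$.

Let $\sigma_1,\dots,\sigma_k$ be the distinct partitions among $\pi_1,\dots,\pi_n$ that no $\pi_j$ strictly refines. The sets $C_t=\{i:\pi_i=\sigma_t\}$ are then disjoint and closed, and $\sigma_t$ has at most $q(C_t)$ blocks. Every $\pi_i$ is refined by some $\sigma_t$, so a row is determined by its blocks in $\sigma_1,\dots,\sigma_k$. Hence each codeword is shared by at most $\prod_t q(C_t)\le P$ message vectors, and there are at least $q_1\cdots q_n/P$ codewords. ∎

If every $q_i$ equals $q$, then $P=q^{\nu(G)}$. By Lemma 3, formula (1) then holds with length measured in $q$-ary symbols.

In general, every closed set $C$ contains a sink component $K$, and $q(K)\ge q(C)$. So the family of sink components attains $P$. When $x_i$ is a string of $b_i$ bits, this gives

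$$
\ell^*=\sum_{i\in V}b_i\;-\sum_{K\text{ a sink component}}\ \min_{i\in K}b_i ,
$$

which is the single-sender result of [3]. The code becomes linear over $\mathbb F_2$ if subtraction of $x_r$ is replaced by bitwise XOR with $x_r$, padded with zeros.
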